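# Mode locking for Birkhoff attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dissipative twist map of the annulus has a Birkhoff attractor, which carries a lower and an upper rotation number $\rho^-\le\rho^+$. We prove that for every $1\le r\le\infty$ both numbers are rational and locally constant on a $C^r$-open and dense set of maps. No assumption is made on the strength of the dissipation or on the distance to an integrable map. For every $C^2$ map, locking intervals are dense in the family of its vertical translates, unless that family contains invariant circles made of periodic points. In particular, both rotation numbers of the dissipative standard map are devil's staircases in the drift, for all values of the dissipation and all non-zero couplings. The main step is to show that, near an irrational value of $\rho^+$, each rational number is reached by $\rho^+$ exactly when the first periodic orbit of that type is born.

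## 1. Introduction and main results

A generic circle diffeomorphism has a rational, locally constant rotation number. The same holds for a normally attracting invariant circle of an annulus map. When the nonlinearity grows such a circle breaks, and its place is taken by a continuum discovered by Birkhoff [7]. This continuum has two rotation numbers. If they differ, it is indecomposable [11] and carries positive entropy [20]. Its general theory is due to Le Calvez [18]; see [4, 6] for recent developments.

The basic example is the dissipative standard family
$$
(x,y)\longmapsto\big(x+y,\ by+t+\psi(x+y)\big),\qquad 0<b<1,\quad \psi(x)=K\sin 2\pi x. \tag{1}
$$
Mode locking in this family has long been observed numerically [8, 21]. We consider two questions.

- Are the rotation numbers of the Birkhoff attractor rational and locally constant for a $C^r$-generic dissipative twist map?
- Are locking intervals dense in a given family, such as (1), where no genericity can be assumed?

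**Notations and definitions.**

1) Let $\pi_1,\pi_2$ be the coordinate projections of $\mathbb R^2$, and let $\mathbb A=\mathbb R/\mathbb Z\times\mathbb R$. We work with lifts to the plane. Measures, areas and periodic points refer to the induced maps of $\mathbb A$.

2) $\mathcal D^r$ is the set of $C^r$ diffeomorphisms $f$ of $\mathbb R^2$ which commute with $z\mapsto z+(1,0)$ and satisfy:

- for each $x$, the map $y\mapsto\pi_1f(x,y)$ has positive derivative and is onto $\mathbb R$;
- $0<\det Df<1$;
- $f(C)\subset\operatorname{int}C$ for some strip $C=\mathbb R\times[-M,M]$.

All $C^s$ topologies are those of convergence on compact sets. We write $f_t=f+(0,t)$.

3) Put $U^\pm=\bigcup_{n\ge0}f^n(\{\pm y>M\})$. These are disjoint invariant open sets. Their union is dense, because its complement $\bigcap_n f^n(C)$ has zero area. The *Birkhoff attractor* is $\Lambda=\overline{U^-}\cap\overline{U^+}$. An invariant open set of finite area is empty. It follows that $\Lambda$ does not depend on $M$, and that an invariant continuous graph, if there is one, equals $\Lambda$.

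4) A *top point* of $\Lambda$ is its highest point on some vertical line. The *upper rotation number* is
$$
\rho^+(f)=\lim_{n\to\infty}\frac{\pi_1z-\pi_1f^{-n}(z)}n,\qquad z\text{ a top point}.
$$
Lowest points define $\rho^-(f)$ in the same way. These are the largest and the smallest rotation numbers of orbits in $\Lambda$.

5) Let $a=p/q$ be in lowest terms, with $q>0$. A point has *type* $a$ if $f^q(z)=z+(p,0)$. A *periodic circle* of type $a$ is an invariant continuous graph made of such points. We denote by $\tau_f(a)$ the least $t$ for which $f_t$ has a point of type $a$. It exists by Lemma 3.

The first result describes the neighborhood of a map with an irrational rotation number.

**Theorem 1.** *Let $f\in\mathcal D^2$, suppose that $\omega=\rho^+(f)$ is irrational, and let $\varepsilon>0$ be small. There are a $C^2$-neighborhood $\mathcal U$ of $f$ and an open interval $I\ni\omega$ such that, for all $g\in\mathcal U$ and all rational $a\in I$:*

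*(a) $\tau=\tau_g(a)$ satisfies $|\tau|<\varepsilon$ and $\rho^+(g_\tau)=a$;*

*(b) either $\rho^+(g_t)=a$ on some interval $[\tau,\tau+\delta]$ with $\delta>0$, or $g_\tau$ has a periodic circle of type $a$;*

*(c) $\rho^+:\mathcal D^1\to\mathbb R$ is continuous at $g$ for the $C^0$ topology.*

The map $z\mapsto-f(-z)$ has upper rotation number $-\rho^-(f)$, so every statement about $\rho^+$ has a counterpart for $\rho^-$. The next two theorems answer the questions above.

**Theorem 2.** *Let $1\le r\le\infty$. For every $f$ in an open and dense subset of $\mathcal D^r$, the numbers $\rho^-(f)$ and $\rho^+(f)$ are rational, and $\rho^\pm$ are constant on a $C^0$-neighborhood of $f$ in $\mathcal D^1$.*

**Theorem 3.** *Suppose that $f_t\in\mathcal D^2$ for all $t$ in an open interval $T$. Each function $t\mapsto\rho^\pm(f_t)$ is non-decreasing, takes every irrational value at most once, and is continuous outside a countable closed subset of $T$.*

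*If no $f_t$ has a periodic circle, then both functions are rational and locally constant on an open and dense subset of $T$. This applies whenever $\rho^-<\rho^+$ on $T$.*

**Corollary 1.** *Let $0<b<1$ and let $\psi$ be any non-constant trigonometric polynomial of period $1$. For an open and dense set of $t\in\mathbb R$, both rotation numbers of the map (1) are rational and locally constant.*

The case $\psi=0$ shows that periodic circles must be excluded. We make no claim about the Lebesgue measure of the locked parameters.

The closest earlier result is Addas-Zanata's theorem [1] that the vertical rotation interval of a $C^r$-generic twist map of the torus has rational, locally constant endpoints. From [1], which builds on [2] and on Le Calvez's order [19], we use two ideas: compare an arbitrary perturbation with a vertical translation, and examine the parameter at which a periodic orbit is born. The torus argument needs the rotation interval to be continuous and to account for every periodic orbit. Neither property is available here. The set $\Lambda$ does not depend continuously on $f$ [18], and periodic orbits may be born outside it. A priori, $\rho^+(f_t)$ could jump over every rational number in some interval. Theorem 1 excludes this, by means of Pesin theory.

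Ordered orbits of dissipative twist maps were studied by Chenciner [12] and Casdagli [10]. Crovisier [13] constructed Arnold tongues for twist maps and deduced estimates on the size of $\Lambda$. For the regime with an invariant graph see [17], and for Birkhoff-like attractors built from circle endomorphisms see [9]. To our knowledge, density of mode locking for $\rho^\pm$ was not known beyond the regime of normally attracting circles.

## 2. Basic tools

From now on $\rho=\rho^+$. Maps close to a given $f$ are always considered with the same strip $C$.

### 2.1 Supersolutions

Define $P$ and $Q$ by $f(x,P(x,x'))=(x',Q(x,x'))$. Then $\partial_2P>0$ and $\det Df=-\partial_1Q/\partial_2P$, so $\partial_1Q<0$. By the intermediate value theorem, $C^0$ convergence of maps implies locally uniform convergence of $P$ and $Q$. For a real sequence $x$, put
$$
\Delta_n(x)=P(x_n,x_{n+1})-Q(x_{n-1},x_n).
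$$
The solutions of $\Delta(x)\equiv t$ are the sequences of abscissas of the orbits of $f_t$. As in Angenent [3], we also use sequences with $\Delta\le t$. Since $\Delta_n$ is strictly increasing in $x_{n-1}$ and $x_{n+1}$,
$$
\xi\le x,\ \ \xi_n=x_n\ \Longrightarrow\ \Delta_n(\xi)\le\Delta_n(x),\ \text{ with equality only if }\xi_{n\pm1}=x_{n\pm1}. \tag{2}
$$

### 2.2 The region under the attractor

Let $S=\mathbb R\times\{-M\}$ and $\Gamma=\bigcup_{n\ge0}f^n(S)\subset C$. Let $B=B(f)$ be the set of points lying on, or vertically below, a point of $\overline\Gamma$. It is the closure of the set of points on or below $\Gamma$. Finite orbits depend continuously on the map, so
$$
\text{if } g_j\to f \text{ in } C^0,\text{ every point of } B(f) \text{ is a limit of points } w_j\in B(g_j). \tag{3}
$$
The following facts go back to [7, 18]. We prove them in the form we need.

**Lemma 1.** *We have $f(B)\subset B$, and $B$ and $\Lambda$ have the same top points. Let $k(x')$ be the abscissa of the preimage of the top point over $x'$. Then, for every $z\in\mathbb R^2$,*
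$$
f(z)\in B\iff\pi_1z\ge k(\pi_1f(z)), \tag{4}
$$
*with equality exactly when $f(z)$ is a top point. The function $k$ is non-decreasing, and the preimage of a top point is a top point.*

*Proof.* Let $z$ lie on or below $f^n(z_0)$, where $z_0\in S$. Put $x_i=\pi_1f^i(z_0)$ for $i\le n$, and $x_{n+1}=\pi_1f(z)$. Consider the sequences $(\xi_0,\dots,\xi_{n+1})\le x$ such that
$$
\xi_{n+1}=x_{n+1},\qquad P(\xi_0,\xi_1)\le-M,\qquad \Delta_i(\xi)\le0\quad(1\le i\le n).
$$
The sequence $x$ is one of them. Since $f$ maps $\{y\le M\}$ into itself, induction gives $P(\xi_i,\xi_{i+1})\le M$. So the steps $\xi_{i+1}-\xi_i$ are bounded above, and these sequences form a compact set.

Choose one that minimizes $\sum\xi_i$. If the inequality of index $i\in\{0,\dots,n\}$ were strict, we could lower $\xi_i$ slightly and preserve all the others. Hence all are equalities, and $(x_{n+1},Q(\xi_n,x_{n+1}))\in\Gamma$. This point lies on or above $f(z)$, because $\xi_n\le x_n$. Taking closures gives $f(B)\subset B$.

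Consequently $\overline\Gamma\subset\overline{U^-}\subset B$. The points above a top point of $B$ are outside $\overline{U^-}$, hence in $\overline{U^+}$. So the top points of $B$ belong to $\Lambda\subset B$. Assertion (4) follows from $\partial_1Q<0$.

Let $x'<x''$. The point $(k(x''),P(k(x''),x''))$ is in $\Lambda$, so the lower point $(k(x''),P(k(x''),x'))$ is in $B$. By (4), $k(x'')\ge k(x')$.

Finally, put $x=k(x')$ and suppose that $(x,P(x,x'))\in\Lambda$ is not a top point. Then $P(x,x')<Q(k(x),x)$, so $P(\xi,x')<Q(k(x),\xi)$ for $\xi<x$ close to $x$. By (4), the point $(\xi,Q(k(x),\xi))$ is in $B$, since $k(x)\ge k(\xi)$. Hence $(\xi,P(\xi,x'))\in B$, and (4) gives $\xi\ge k(x')=x$, a contradiction. $\square$

Thus the backward orbit of the top point over $x$ has abscissas $k^n(x)$. Since $k$ is monotone and $k(x+1)=k(x)+1$, Poincaré's argument, which does not use continuity, gives
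$$
|k^n(x)-x+n\rho(f)|\le1. \tag{5}
$$
Now suppose that $(x_0,P(x_0,x_1))\in B$ and $\Delta_n(x)\le0$ for all $n\ge1$. Then all the points $(x_n,P(x_n,x_{n+1}))$ lie in $B$, so $k(x_{n+1})\le x_n$. By (5),
$$
x_{m+n}-x_m\le n\rho(f)+1\qquad(m,n\ge0). \tag{6}
$$
In particular, (6) holds for every orbit starting in $B$.

**Lemma 2.** *Let $f\in\mathcal D^1$. The function $t\mapsto\rho(f_t)$ is non-decreasing near $0$. For each small $\varepsilon>0$, all $g\in\mathcal D^1$ sufficiently $C^0$-close to $f$ satisfy*
$$\rho(f_{-\varepsilon})\le\rho(g)\le\rho(f_\varepsilon).$$

*Proof.* Suppose that the abscissas of every $h$-orbit starting on $S$ satisfy the hypotheses of (6) for another map $h'$. Then $\pi_1h^n-\pi_1\le n\rho(h')+1$ on $\overline{\Gamma(h)}$. This set contains the top points for $h$, so $\rho(h)\le\rho(h')$.

This applies at once to $(h,h')=(f_s,f_t)$ with $s<t$. It also applies to $(g,f_\varepsilon)$ and to $(f_{-\varepsilon},g)$. Indeed, orbits in $C$ have bounded steps, so along them the functions $\Delta$ of $f$ and $g$ differ by less than $\varepsilon$. The initial condition holds because $B(h')$ contains everything below $h'(S)$, and therefore a uniform neighborhood of $S$. $\square$

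### 2.3 Birth of periodic orbits

Fix $a=p/q$ and let $\mathcal P\cong\mathbb R^q$ be the space of sequences with $x_{n+q}=x_n+p$. Put
$$\tau=\inf_{x\in\mathcal P}\ \max_n\Delta_n(x).$$
We shall use the following observation several times:
$$
x\in\mathcal P,\quad\Delta(x)\le t,\quad\Delta(x)\not\equiv t\quad\Longrightarrow\quad\tau<t. \tag{7}
$$
Indeed, if $\Delta_n(x)<t$, lower $x_n$ slightly, together with its periodic copies. This keeps $\Delta_n<t$ and makes $\Delta_{n\pm1}<t$. After finitely many such moves all the inequalities are strict.

**Lemma 3.** *The number $\tau$ is finite, and there is $x\in\mathcal P$ with $\Delta(x)\equiv\tau$ and $|x_{n+j}-x_n-ja|\le1$ for all $n,j$. In particular $\tau=\tau_f(a)$. The corresponding orbit of $f_\tau$ has multipliers $1$ and $d\in(0,1)$.*

*Proof.* Given $x\in\mathcal P$, put
$$x^*_n=\min\{x_{n+j}+l:\ j,l\in\mathbb Z,\ ja+l\ge0\}.$$
This is the minimum of $q$ translates of $x$, so $\max\Delta(x^*)\le\max\Delta(x)$ by (2). Moreover $x^*_{n+j}+l\ge x^*_n$ whenever $ja+l\ge0$, which gives the stated bound for $x^*$. Sequences with this bound form a compact set modulo integer translations, so the infimum is attained among them. By (7), a minimizer satisfies $\Delta\equiv\tau$.

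If $1$ were not a multiplier, the orbit would persist for some $t<\tau$. The other multiplier is then the Jacobian along the orbit. $\square$

**Lemma 4.** *Let $s<t$, and let $f_s,f_t\in\mathcal D^1$ have a common strip $C$. If $\rho(f_s)<a<\rho(f_t)$, then $\tau_f(a)<t$.*

*Proof.* For $z_0\in S$, let $x$ be the sequence of abscissas of its forward orbit under $f_t$ and its backward orbit under $f_s$. So $\Delta_n(x)=s$ for $n\le0$, and $\Delta_n(x)=t$ for $n\ge1$. Put $v_n=x_n-na$. The backward orbit stays in $\{y\le-M\}\subset B(f_s)$, so (6) gives $v_n\to+\infty$ as $n\to-\infty$.

Top points for $f_t$ lie in $\overline{\Gamma(f_t)}$. By (5), we can therefore choose $z_0$ and $0\le m<N$ with $v_N-v_m$ as large as we wish. Steps in $C$ are bounded, so we may assume that $v_i<v_N$ for some $i<N$ with $i\equiv N \pmod q$. Then
$$
x^*_n=\min\{x_{n+jq}-jp:\ n+jq\le N\}
$$
defines an element of $\mathcal P$, and each minimum is attained at an index smaller than $N$. By (2), $\Delta(x^*)\le t$.

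Suppose that $\Delta(x^*)\equiv t$. At an index $i<N$ with $x^*_i=x_i$, (2) forces $\Delta_i(x)=t$ and $x^*_{i-1}=x_{i-1}$. Descending to an index $i\le0$ contradicts $s<t$. So (7) applies. $\square$

### 2.4 Two results from Pesin theory

**Theorem 4** (Katok [15, Main Lemma]; see also [16])**.** *Let $\mu$ be a compactly supported ergodic measure of a $C^2$ surface diffeomorphism $f$, with one positive and one negative exponent. There is a compact set $\Pi$ of positive measure with the following property. Suppose that $z\in\Pi$, $f^{n_j}(z)\in\Pi$, $n_j\to\infty$ and $f^{n_j}(z)\to z$. Then for large $j$ there are points $w_j=f^{n_j}(w_j)$ such that $\max_{0\le i\le n_j}d(f^iw_j,f^iz)\to0$, and whose local stable manifolds converge uniformly to that of $z$.*

The last assertion comes with the construction. Both stable manifolds are obtained from admissible graphs by the same $n_j$ graph transforms along the orbit of $z$, and these transforms are uniform contractions.

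**Theorem 5** (Crovisier–Pujals [14, Theorem 5])**.** *Let $\sigma,\tilde\sigma,\kappa,\tilde\kappa\in(0,1)$ satisfy $\tilde\sigma\tilde\kappa/(\sigma\kappa)>\sigma$. Let $h$ range over a $C^2$-bounded set of surface diffeomorphisms defined near a compact set. Consider the points $z$ whose forward orbit stays in that set and which have a direction $E$ with*
$$
\tilde\sigma^n\le\|Dh^n(z)|_E\|\le\sigma^n,\qquad
\tilde\kappa^n\le\frac{\|Dh^n(z)|_E\|^2}{|\det Dh^n(z)|}\le\kappa^n\qquad(n\ge0). \tag{8}
$$
*These points have one-dimensional local stable manifolds, which vary continuously in the $C^1$ topology with $z$ and with $h$ (in the $C^1$ topology).*

## 3. Proofs

*Sketch of the proofs.* When $\rho(f)$ is irrational, the top of $\Lambda$ carries a measure $\mu$ isomorphic to a rotation. Almost every stable manifold of $\mu$ passes strictly below some point of $B$, and this survives perturbation. By (6), a periodic orbit with a nearby stable manifold cannot rotate faster than the attractor. We use this twice: first to show that $\mu$ has no positive exponent, and then for the newborn orbits of Lemma 3. A separate linear computation shows that each birth is followed by a locking interval, unless it produces a whole periodic circle.

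### 3.1 The top of the attractor at an irrational rotation number

In this subsection $f\in\mathcal D^1$ and $\omega=\rho(f)$ is irrational. Put
$$u(x)=\limsup_{n\to\infty}\,(k^n(x)+n\omega).$$
This function is finite and non-decreasing, and satisfies $u(x+1)=u(x)+1$ and $u\circ k=u-\omega$. Its image is therefore dense, so it is continuous. Let $\theta=u\circ\pi_1$. The rotation number of an invariant measure means the integral of the horizontal displacement.

**Lemma 5.** *The map $f$ has exactly one compactly supported ergodic measure $\mu$ with rotation number $\omega$. It is carried by top points, $\theta\circ f=\theta+\omega$ holds $\mu$-almost everywhere, and $\theta \bmod 1$ is an isomorphism from $\mu$ to Lebesgue measure. For $s<0$, the map $f_s$ has no such measure.*

*Proof.* By (5), every ergodic measure on the $\alpha$-limit set of a top point has rotation number $\omega$. This proves existence.

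Let $\nu$ be such a measure for $f_s$, with $s\le0$. Write $x=\pi_1z$ and $x'=\pi_1f(z)$. Since $f_s(B)\subset B$, we have $\nu(B)\in\{0,1\}$. If $\nu(B)=1$, then $x\ge k(x')$ almost everywhere, by (4). If $\nu(B)=0$, then almost everywhere $f_s(z)\notin B$, hence $f(z)\notin B$ and $x<k(x')$. In both cases
$$u(x)-u(k(x'))=u(x)-u(x')+\omega$$
does not change sign. Its integral is zero, because $u-\mathrm{id}$ is periodic. So it vanishes almost everywhere, and $\theta\bmod1$ sends $\nu$ to Lebesgue measure.

Only countably many fibres of $u$ contain more than one point. Hence $x=k(x')$ almost everywhere, so $f(z)$ and $z$ are top points. By invariance $f_s(z)$ is also a top point, which forces $s=0$. Finally, almost every $z$ is the top point over the unique point of $u^{-1}(\theta(z))$. This determines $\nu$. $\square$

If $\rho(f_s)=\rho(f_t)$ were irrational for some $s<t$, then Lemma 5 would both provide and forbid a measure for $f_s$. Therefore
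$$
t\mapsto\rho(f_t)\ \text{ takes each irrational value at most once.} \tag{9}
$$

A *stable arc* of $z$ is a regular $C^1$ arc with $z$ in its interior, all of whose points are forward asymptotic to $z$.

**Lemma 6.** *For $\mu$-almost every $z$ the following holds. Let $h_j\in\mathcal D^1$ converge to $f$ in $C^0$. Let $\gamma_j$ be an arc in the stable set of a periodic point of $h_j$ with rotation number $a_j$. If the $\gamma_j$ converge uniformly to a stable arc of $z$, then $a_j\le\rho(h_j)$ for large $j$.*

*Proof.* Say that an arc *passes under $B$* if, for some $w\in B$, it has a subarc in $\{y<\pi_2w\}$ whose endpoints lie strictly on opposite sides of the vertical through $w$.

Let $Z$ be the set of points $z\in B$ which satisfy $\theta(f^nz)=\theta(z)+n\omega$ for all $n\ge0$, and which have a stable arc that is not vertical at $z$ and does not pass under $B$. We claim that $\theta(Z)$ is countable. Write $Z=\bigcup_NZ_N$, where for $z\in Z_N$ the arc contains a graph through $z$ over $[\pi_1z-1/N,\ \pi_1z+1/N]$.

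Take $z,z'\in Z_N$ with $|\pi_1z-\pi_1z'|<1/N$. Both points are in $B$, so neither lies strictly above the graph of the other. By the intermediate value theorem the two graphs meet. Hence $z$ and $z'$ are forward asymptotic. As $\theta$ is uniformly continuous and $\theta(f^nz)-\theta(f^nz')$ is constant, we get $\theta(z)=\theta(z')$. This proves the claim.

By Lemma 5, $Z$ is $\mu$-negligible. If a stable arc $\gamma$ is vertical at $z$, then $f(\gamma)$ is not vertical at $f(z)$, by the twist condition. So for almost every $z$ and every stable arc $\gamma$ of $z$, one of $\gamma$ and $f(\gamma)$ passes under $B$.

By (3), for large $j$ one of $\gamma_j$ and $h_j(\gamma_j)$ then contains a point vertically below a point of $B(h_j)$. This point belongs to $B(h_j)$, and its forward orbit has rotation number $a_j$. Now (6) gives $a_j\le\rho(h_j)$. $\square$

**Lemma 7.** *If $f\in\mathcal D^2$, then $\mu$ has no positive Lyapunov exponent.*

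*Proof.* The sum of the exponents is negative. Suppose that one is positive, and let $\Pi$ be given by Theorem 4. By Lemma 5 we may shrink $\Pi$, keeping it compact and of positive measure, so that $\theta\bmod 1$ maps it homeomorphically onto a set $\Theta$.

For almost every $z\in\Pi$, the point $\theta(z)$ is a density point of $\Theta$. By ergodicity there are then returns $f^{n_j}(z)\in\Pi$ whose images in $\Theta$ converge to $\theta(z)$ strictly from the left. In the plane this means
$$f^{n_j}(z)-(p_j,0)\to z,\qquad n_j\omega-p_j<0,$$
for some integers $p_j$. The periodic points of Theorem 4 have rotation numbers $p_j/n_j>\omega$. This contradicts Lemma 6 with $h_j=f$. $\square$

### 3.2 A technical result on births without locking

**Lemma 8.** *Let $f\in\mathcal D^1$, $a=p/q$ and $\tau_f(a)=0$. Suppose that $\rho(f_t)>a$ for small $t>0$, and that $\rho(f_t)\to a$ as $t\downarrow0$. Then $f$ has a periodic circle of type $a$.*

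*Proof.* Fix $c\in\mathbb R$, and let $k_t$ be the map of Lemma 1 for $f_t$. Since $k_t$ is monotone and $\rho(f_t)>a$, we have $k_t^q+p<\mathrm{id}$. By (5), we can take a limit $\alpha_{-n}$ of $k_t^n(c)$, for all $n\ge0$, along a sequence $t\downarrow0$. It satisfies
$$
\alpha_0=c,\qquad\Delta_n(\alpha)=0\ \ (n<0),\qquad\alpha_{n-q}+p\le\alpha_n,\qquad|\alpha_n-c-na|\le1 .
$$
The translates $\alpha^j_n=\alpha_{n-jq}+jp$ decrease, as $j\to\infty$, to some $x\in\mathcal P$ with $\Delta(x)\equiv0$. Put $w^j=\alpha^j-\alpha^{j+1}\ge0$, and note that $w^j_{n+q}=w^{j-1}_n$.

We claim that $\alpha$ is periodic. Suppose it is not. Two consecutive terms determine a solution, so $W^j=(w^j_0,w^j_1)\ne0$ for all $j\ge1$. We shall construct an element of $\mathcal P$ with $\Delta<0$.

**Step 1. The linearized equation.** The derivative of $\Delta:\mathcal P\to\mathbb R^q$ at $x$ has the form
$$(Jv)_n=A_n^+v_{n+1}+A^0_nv_n+A^-_nv_{n-1},\qquad A_n^\pm>0 .$$
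The product $d=\prod_{n=1}^qA_n^-/A_n^+$ is the Jacobian of $f^q$ along the orbit, so $d<1$.

Since $\tau_f(a)=0$, no vector in the image of $J$ has all its entries negative. By separation there is a non-zero row vector $\ell\ge0$ with $\ell J=0$. The matrix $J$ is irreducible, with non-negative entries off the diagonal. By the Perron–Frobenius theorem, $\ell>0$, the kernel of $J$ is spanned by a vector $v>0$, and the image of $J$ is $\ker\ell$. Normalize $\sum\ell_n=1$.

The equations $Jv=0$ and $\ell J=0$ show that
$$\Phi=\ell_nA_n^+v_{n+1}-\ell_{n+1}A^-_{n+1}v_n$$
does not depend on $n$. If $\Phi\le0$, multiplying over a period would give $d\ge1$. Hence $\Phi>0$.

**Step 2. The direction of $w^j$.** Let $R$ be the monodromy matrix of the linearized recurrence over one period. It has the eigenvalue $1$, with eigenvector $(v_0,v_1)$, and the eigenvalue $d$. By the mean value theorem, $W^{j-1}=R_jW^j$ with $R_j\to R$.

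Write $(W_c,W_s)$ for the coordinates in the corresponding eigenbasis, and fix $\eta>0$. For large $j$, the matrix $R_j^{-1}$ preserves the cone $|W_s|\ge\eta|W_c|$ and increases $|W_s|$ on it. Since $W^j\to0$, the vectors $W^j$ eventually stay outside this cone. As $\eta$ is arbitrary and $w^j\ge0$, there are positive numbers $e_j\to0$ with
$$w^j_n=e_j\,(v_n+o(1)),\qquad0\le n\le q+1 .$$

**Step 3. Closing up.** Let $\xi^j\in\mathcal P$ agree with $\alpha^j$ for $1\le n\le q$. Then
$$\xi^j_0=\alpha^j_0+w^j_q,\qquad \xi^j_{q+1}=\alpha^j_{q+1}-w^j_{q+1}.$$
Hence $\Delta(\xi^j)=O(e_j)$, and
$$
m_j:=\ell\cdot\Delta(\xi^j)=e_j\big(\ell_1A_1^-v_q-\ell_qA^+_qv_{q+1}\big)+o(e_j)=-e_j\Phi+o(e_j).
$$
The vector $m_j\mathbf 1-\Delta(\xi^j)$ lies in $\ker\ell$, so it equals $J\zeta^j$ for some $\zeta^j=O(e_j)$. Since $\xi^j\to x$ and $\Delta$ is $C^1$,
$$\Delta(\xi^j+\zeta^j)=m_j\mathbf 1+o(e_j)<0$$
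for large $j$. This contradicts $\tau_f(a)=0$ and proves the claim.

So every vertical line contains a point of type $a$, and by the bound on $\alpha$ these points have bounded height. If $x,x'\in\mathcal P$ solve $\Delta\equiv0$, then so does $\min(x,x')$, by (2) and (7). The equality case of (2) then shows that $x$ and $x'$ are equal or strictly ordered. Thus each vertical contains exactly one point of type $a$. These points form a closed, bounded, invariant graph, which is therefore continuous. $\square$

### 3.3 Proof of Theorem 1

Take $\varepsilon$ so small that $g_t(C)\subset\operatorname{int}C$ for $|t|\le2\varepsilon$ and all $g$ near $f$. If (a) were false, it would fail for a sequence of maps $g^j\to f$ in $C^2$ and rationals $a_j\to\omega$. Put $\tau_j=\tau_{g^j}(a_j)$ and $h_j=g^j_{\tau_j}$. Let $\nu_j$ be the invariant probability on the periodic orbit of $h_j$ given by Lemma 3. We pass to subsequences freely.

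**Step 1.** *$\tau_j\to0$ and $\nu_j\to\mu$.*

Fix $0<t\le\varepsilon$. By Lemma 2 and (9), for large $j$,
$$
\rho(g^j_{-t})\le\rho(f_{-t/2})<a_j<\rho(f_{t/2})\le\rho(g^j_t). \tag{10}
$$
Lemma 4 gives $\tau_j<t$, so $\limsup\tau_j\le0$.

The bound in Lemma 3 keeps the orbits in a compact subset of $\mathbb A$, and keeps the $\tau_j$ bounded. So we may assume that $\tau_j\to s\le0$ and $\nu_j\to\nu$. The measure $\nu$ is $f_s$-invariant, and all orbits in its support satisfy $|x_n-x_0-n\omega|\le1$. Lemma 5, applied to its ergodic components, gives $s=0$ and $\nu=\mu$. In particular $h_j\to f$ in $C^2$.

**Step 2.** *At least half of each periodic orbit has stable manifolds of uniform size.*

Put $\lambda=-\int\log\det Df\,d\mu>0$ and $\delta=\lambda/100$. For a map $h$ and an integer $N$, write
$$D=\tfrac1N\log\det Dh^N,\qquad G=\tfrac1N\log^+\|Dh^N\| .$$
By Lemma 7 and the ergodic theorems, we can fix $N$ so that
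$$\int(|D+\lambda|+G)<\delta$$
for the pair $(f,\mu)$. By Step 1, the same inequality holds for $(h_j,\nu_j)$ when $j$ is large.

Along the periodic orbit of $h_j$, let $E$ be the eigendirection of the multiplier $d<1$, and put $L=\frac1N\log\|Dh_j^N|_E\|$. The other multiplier is $1$, so $\int L\,d\nu_j=\int D\,d\nu_j$. Also $L\ge D-G$ pointwise. It follows that $\int|L-D|\,d\nu_j\le2\int G\,d\nu_j$, and therefore
$$\int\big(|L+\lambda|+|D+\lambda|\big)\,d\nu_j<2\delta .$$
By the maximal ergodic inequality for $h_j^N$, there is a subset $Y_j$ of the orbit, with $\nu_j(Y_j)\ge1/2$, on which all forward averages of this integrand are at most $4\delta$. The points of $Y_j$ satisfy (8) for $h_j^N$, with
$$
\sigma=e^{N(-\lambda+4\delta)},\quad\tilde\sigma=e^{N(-\lambda-4\delta)},\quad
\kappa=e^{N(-\lambda+8\delta)},\quad\tilde\kappa=e^{N(-\lambda-8\delta)} .
$$
These constants satisfy $\tilde\sigma\tilde\kappa/(\sigma\kappa)=e^{-24N\delta}>\sigma$, so Theorem 5 applies.

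**Step 3.** *$\rho(h_j)=a_j$ for large $j$.*

We pass to the limit as in the proof of [14, Theorem 1]. Assume that $Y_j\to Y$ in the Hausdorff topology. Then $\mu(Y)\ge1/2$, and the points of $Y$ satisfy (8) for $f^N$. Choose $z\in Y$ to which Lemma 6 applies, and $z_j\in Y_j$ converging to $z$. By Theorem 5, the local stable manifolds of the $z_j$ converge to that of $z$. Lemma 6 gives $a_j\le\rho(h_j)$.

If this inequality were strict, then (10) and Lemma 4, applied to the parameters $-\varepsilon<\tau_j$, would give $\tau_j<\tau_j$. So equality holds. Together with Step 1, this contradicts the choice of the sequence and proves (a).

By (a), for $g\in\mathcal U$ the monotone function $t\mapsto\rho(g_t)$ on $(-2\varepsilon,2\varepsilon)$ takes every rational value in $I$. It is therefore continuous wherever its value lies in $I$. If the first alternative of (b) fails, Lemma 8 applies to $g_\tau$ and gives the second.

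Finally, Lemma 2 turns continuity of $t\mapsto\rho(g_t)$ at $0$ into $C^0$-continuity of $\rho$ at $g$. So $\rho$ is continuous at every $g\in\mathcal U$ with $\rho(g)\in I$. This includes $f$, so after shrinking $\mathcal U$ it includes all of $\mathcal U$. This proves (c). $\square$

### 3.4 Proof of Theorems 2 and 3

By symmetry, and since two open dense sets have open dense intersection, it suffices to treat $\rho^+$.

*Proof of Theorem 2.* Let $\mathcal O$ be the set of $f\in\mathcal D^r$ for which $\rho(f_t)$ is constant near $t=0$. By (9), this constant is rational. By Lemma 2, $\rho$ is constant on a $C^0$-neighborhood of such an $f$. In particular $\mathcal O$ is open.

To prove density we may assume that $f$ is $C^2$. Indeed, smooth maps of $\mathbb A$ are dense in the Whitney $C^1$ topology, in which the defining conditions of $\mathcal D^1$ are open.

If $t\mapsto\rho(f_t)$ has intervals of constancy arbitrarily close to $0$, we are done. Otherwise it is strictly increasing near $0$, and after an arbitrarily small translation we may assume that $\rho(f)$ is irrational.

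Apply Theorem 1 with a small $\varepsilon$, and fix a rational $a\in I$. Put $t_0=\tau_f(a)$, and let $x\in\mathcal P$ solve $\Delta(x)\equiv t_0$. Choose a trigonometric polynomial $\psi$ with $\psi(x_n)=0$ and $\psi'(x_n)=1$ for all $n$, and define
$$g=f+(0,\ s\,\psi\circ\pi_1\circ f).$$
For small $s$ this map belongs to $\mathcal U\cap\mathcal D^r$, and $\Delta^g_n(\xi)=\Delta_n(\xi)-s\psi(\xi_n)$. So $\Delta^g(x)\equiv t_0$, and the derivative of $\Delta^g$ at $x$ is $D\Delta(x)-s\,\mathrm{Id}$. This is invertible for small $s\neq0$. Hence the solution persists for parameters below $t_0$, and $\tau:=\tau_g(a)<t_0$.

Suppose that $g_\tau$ has a periodic circle of type $a$. Its orbits form a continuous family $\xi(c)\in\mathcal P$ with $\xi(c+1)=\xi(c)+1$. For the least $c$ with $\xi(c)\ge x$, the two sequences agree at some index. Then (2) gives $t_0\le\tau$, a contradiction.

By Theorem 1(b), $g_t\in\mathcal O$ for $t$ slightly larger than $\tau$. Since $|\tau|<\varepsilon$, and $s$ and $\varepsilon$ are arbitrarily small, $f$ lies in the closure of $\mathcal O$. $\square$

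*Proof of Theorem 3.* Monotonicity is Lemma 2, and the assertion on irrational values is (9). By Theorem 1(c), the function is continuous on a neighborhood of each parameter where its value is irrational. It is also continuous on the interior of each level set. So the parameters with no neighborhood of continuity form a closed set, contained in the countable set of endpoints of rational level sets.

Now assume that there are no periodic circles, and suppose that some open interval $T'\subset T$ contains no interval of constancy. Then $\rho(f_t)$ is strictly increasing on $T'$, so it is irrational at some $t_1\in T'$. Theorem 1(a) and (b), applied to $f_{t_1}$ with a small $\varepsilon$, give an interval of constancy in $T'$, a contradiction.

Finally, a periodic circle equals $\Lambda$, so its existence forces $\rho^-=\rho^+$. $\square$

### 3.5 Proof of Corollary 1

The maps (1) belong to $\mathcal D^\infty$ for all $t$. By Theorem 3 it suffices to exclude periodic circles. We use Ax's theorem [5]: if $r\geq1$ holomorphic germs $y_1,\dots,y_r$ in one variable vanish at $0$ and are linearly independent over $\mathbb Q$, then $\mathbb C(y_1,\dots,y_r,e^{y_1},\dots,e^{y_r})$ has transcendence degree at least $r+1$ over $\mathbb C$.

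Orbits of type $p/q$ correspond to the solutions in $\mathcal P$ of
$$
x_{n+1}-(1+b)x_n+bx_{n-1}-t=\psi(x_n),\qquad 1\le n\le q. \tag{11}
$$
This is a holomorphic system on $\mathbb C^q$. A periodic circle would give a non-isolated solution, and hence a non-constant holomorphic arc $\zeta\mapsto x(\zeta)$ of solutions.

Among the germs $2\pi i\,(x_n(\zeta)-x_n(0))$ choose a basis $y_1,\dots,y_r$ of their span over $\mathbb Q$. Then $r\ge1$, and every $x_n$ belongs to $\mathbb C(y_1,\dots,y_r)$. Since $\psi(x_n)$ is a non-constant Laurent polynomial in $e^{2\pi ix_n}$, equation (11) shows that each $e^{y_j}$ is algebraic over this field. The transcendence degree is therefore at most $r$, contradicting Ax's theorem. $\square$
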